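\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Six-fold sumsets of subgroups in $\mathbb Z_p^*$]{A short proof for six-fold sumsets of subgroups in $\mathbb Z_p^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $A$ a subgroup of $\mathbb Z_p^*$. Hart proved that every nonzero residue is a sum of six elements of $A$ once $|A|>p^{\frac{11}{23}+\epsilon}$ and $p$ is large. We give a short, self-contained proof, which needs only $|A|\geq C(p\log p)^{\frac 7{15}}$ for an absolute constant $C$.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$ and a multiplicative subgroup $A$ of $\mathbb Z_p^*$, write $kA$ for the set of sums of $k$ elements of $A$, with repetitions allowed. How large must $A$ be before $kA$ covers $\mathbb Z_p^*$? Two summands are expected to be enough just above the square root of $p$.

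\begin{conjecture}
For each $\epsilon>0$ and all sufficiently large $p$, every subgroup $A$ of order greater than $p^{\frac12+\epsilon}$ satisfies $2A\supseteq\mathbb Z_p^*$.
\end{conjecture}

More is known when further summands are allowed. Glibichuk \cite{g} showed that eight suffice when $|A|\geq 2p^{\frac12}$. Work of Schoen and Shkredov \cite{ss}, Shkredov and Vyugin \cite{sv}, and Shkredov \cite{s1} brought the number of summands down to six and the exponent below $\frac12$. Hart \cite{h} then proved that
\begin{equation}\label{hart}
6A\supseteq\mathbb Z_p^*\qquad\text{whenever } |A|>1 \text{ and } |A|\gg p^{\frac{11}{23}}\log^{\frac{15}{23}}|A|.
\end{equation}
The same exponent $\frac{11}{23}=.478\ldots$ appears in the work of Cochrane, Hart, Pinner and Spencer \cite{chps}. Hart starts from quoted consequences of Stepanov's method and an inequality of Shkredov. He bounds the additive energies of orders $2$ and $\frac32$ in terms of $|2A|$, and from these he derives an exponential sum bound. For $|A|\gg p^{\frac12}$ he appeals to earlier results.

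Here we prove \eqref{hart}, with the smaller exponent $\frac7{15}=.466\ldots$, from a single energy estimate. One auxiliary polynomial bounds the multiplicative energy of $A-1$. The identity $xy-x-y=(x-1)(y-1)-1$ turns this into a bound for the sixth moment of the exponential sums over $A$, and orthogonality finishes the proof. No sumset estimate, higher additive energy or incidence theorem is needed, and no result is quoted without proof.

The ingredients have known sources. The auxiliary polynomial is that of Heath-Brown and Konyagin \cite{hk}, the energy estimate is due to Shkredov \cite{s3}, and the use of the identity is due to Murphy, Rudnev, Shkredov and Shteinikov \cite{mrss}. The last paper is the closest to this one: for $|A|\leq p^{\frac12}$, our theorem follows from its Corollary 7 by the few lines that prove Theorem \ref{main} below. We are not aware that this consequence has been recorded. Our contribution is to point it out and to reduce the whole argument, for subgroups of every size, to a short direct proof.

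\section{Statement of Main Results}

Throughout, $t=|A|$, $e_p(x)=e^{2\pi ix/p}$, and all implied constants are absolute. The multiplicative energy of the shifted subgroup $A-1$ is
$$Q=\bigl|\{(x,y,x',y')\in A^4:\ (x-1)(y-1)=(x'-1)(y'-1)\}\bigr|.$$
Shkredov \cite{s3}, adapting an argument of Roche-Newton \cite{rn} over the reals, showed that $Q\ll t^2\log t$ for $1<t<p^{\frac12}$. Macourt, Shkredov and Shparlinski \cite{mss} treated larger subgroups. We prove the following version in Section \ref{secenergy}.

\begin{lemma}\label{energy}
If $4\leq t\leq\frac12p^{\frac34}$, then
$$Q\ll t^2\log t+\frac{t^4}{p}.$$
\end{lemma}

Let $R$ be a set of representatives for the cosets of $A$ in $\mathbb Z_p^*$, and put
$$S(\lambda)=\sum_{x\in A}e_p(\lambda x),\qquad W=\sum_{\lambda\in R}|S(\lambda)|^6.$$
Since $S$ is constant on each coset, $|S(\lambda)|\leq W^{\frac16}$ for every $\lambda\neq0$. The next lemma is proved in Section \ref{secexp}. For $t\leq p^{\frac12}$ it is the Fourier form of \cite[Corollary 7]{mrss}, and in that range it contains Shkredov's pointwise bound \cite{s2}.

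\begin{lemma}\label{moment}
If $t\geq4$, then
$$W\ll pt^3\log t+t^5.$$
\end{lemma}

The main result follows at once.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every prime $p$ and every subgroup $A$ of $\mathbb Z_p^*$ with $|A|\geq C(p\log p)^{\frac7{15}}$,
$$6A\supseteq\mathbb Z_p^*.$$
\end{theorem}

\begin{proof}
Take $C\geq4$, and note that $t\geq C$. Given $a\neq0$, let $N$ count the solutions of $x_1+\dots+x_6=a$ with all $x_i\in A$. Using orthogonality and then grouping the nonzero frequencies into cosets, we get
$$pN-t^6=\sum_{\lambda\neq0}S(\lambda)^6e_p(-a\lambda)=\sum_{\lambda\in R}S(\lambda)^6S(-a\lambda).$$
The last sum has modulus at most $W\cdot W^{\frac16}$. By Lemma \ref{moment},
$$\left|\frac{pN}{t^6}-1\right|\leq\frac{W^{\frac76}}{t^6}\ll(p\log p)^{\frac76}\,t^{-\frac52}+t^{-\frac16}\leq C^{-\frac52}+C^{-\frac16}.$$
For $C$ large enough the left side is less than $1$, and so $N>0$.
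\end{proof}

\begin{remark}
Since $\frac7{15}<\frac{11}{23}$, we have $(p\log p)^{\frac7{15}}\ll p^{\frac{11}{23}}$. Hence Theorem \ref{main} contains \eqref{hart}.
\end{remark}

\section{A Preliminary Lemma}

Partition $\mathbb Z_p\setminus\{0,1\}$ into \emph{classes} according to the value of the pair $\bigl(w^t,(w-1)^t\bigr)$. The following lemma says that a few classes cannot contain many elements. It is a form of Mit'kin's extension \cite{m} of \cite[Lemma 5]{hk}. The proof is Stepanov's method as in \cite{hk}, with the usual differentiation step written as a substitution (compare \cite{ccs}).

\begin{lemma}\label{stepanov}
Let $m$ and $B$ be positive integers with $B\leq\min\{t,p/t\}$ and $2mt\leq B^3$. Then a union of at most $m$ classes has at most $4B^2$ elements.
\end{lemma}

\begin{proof}
Let $U$ be the union and put $D=\lfloor t/B\rfloor$. Then $D\geq t/(2B)$, $DB\leq t$ and $2mD\leq B^2$. We will choose $c_{ijk}\in\mathbb Z_p$ so that
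$$\Psi(X)=\sum_{0\leq i<D}\ \sum_{0\leq j,k<B}c_{ijk}\,X^{i+tj}(X-1)^{tk}$$
is a nonzero polynomial with a zero of order at least $D$ at every point of $U$. Since $\deg\Psi<2tB$, this gives $|U|\leq 2tB/D\leq4B^2$.

Let $w$ lie in the class on which $\bigl(w^t,(w-1)^t\bigr)=(u,v)$, and substitute $X=w+w(w-1)Y$. Then $X=w\bigl(1+(w-1)Y\bigr)$ and $X-1=(w-1)(1+wY)$, so
$$\Psi\bigl(w+w(w-1)Y\bigr)=\sum_{i,j,k}c_{ijk}\,u^jv^k\,w^i\bigl(1+(w-1)Y\bigr)^{i+tj}(1+wY)^{tk}.$$
For $0\leq\ell<D$, the coefficient of $Y^\ell$ on the right is a polynomial in $w$ of degree at most $2D-2$. Its coefficients are linear forms in the $c_{ijk}$ that depend only on $u$, $v$ and $\ell$. Require all these forms to vanish, for each class in $U$. As $w(w-1)\neq0$, this forces $\Psi$ to vanish to order at least $D$ at each $w\in U$. There are fewer than $2mD^2\leq DB^2$ homogeneous conditions on $DB^2$ unknowns, so there is a solution with the $c_{ijk}$ not all zero.

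It remains to check that $\Psi\neq0$. Write $\Psi=\sum_k(X-1)^{tk}P_k(X)$, where $P_k=\sum_{i,j}c_{ijk}X^{i+tj}$. The exponents $i+tj$ are distinct and less than $tB\leq p$, and there are $DB\leq t$ of them. If $\Psi=0$, then the first nonzero $P_k$, say $\sum_n\gamma_nX^n$, is divisible by $(X-1)^t$. Applying $(X\frac{d}{dX})^\ell$ to it and setting $X=1$ gives
$$\sum_n\gamma_nn^\ell=0\qquad(0\leq\ell<t).$$
This is a Vandermonde system with at most $t$ nodes $n$, distinct modulo $p$. Hence every $\gamma_n$ is zero, a contradiction.
\end{proof}

\section{Multiplicative Energy Bound: Proof of Lemma \ref{energy}}\label{secenergy}

Let $r(\mu)$ be the number of pairs $x,y\in A\setminus\{1\}$ with $x-1=\mu(y-1)$. Then $r(0)=0$, $r(1)=t-1$ and $\sum_\mu r(\mu)\leq t^2$. Separating the solutions counted by $Q$ in which both sides vanish, we have
\begin{equation}\label{Q}
Q=(2t-1)^2+(t-1)^2+\sum_{\mu\neq0,1}r(\mu)^2.
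\end{equation}

For $\mu\neq0,1$, the number $r(\mu)$ is at most the size of the class of $\mu$. Indeed, if $(x,y)$ is counted by $r(\mu)$, then $w=\mu y/x$ satisfies $w-1=(\mu-1)/x$. Since $x^t=y^t=1$, the element $w$ lies in the class of $\mu$. Moreover $w$ determines $x$, and hence $y$.

Let $n_1\geq n_2\geq\cdots$ be the sizes of the classes, followed by zeros. Put $H=\min\{t,p/t\}$ and $M=\lfloor H^3/(16t)\rfloor$. The hypothesis on $t$ gives $1\leq M\leq t^2$. For $1\leq m\leq M$, the integer $B=\lceil(2mt)^{\frac13}\rceil$ satisfies $B\leq(16mt)^{\frac13}\leq H$. Lemma \ref{stepanov}, applied to the $m$ largest classes, gives $mn_m\leq4B^2\ll(mt)^{\frac23}$, that is,
$$n_m^3\ll\frac{t^2}{m}\qquad(1\leq m\leq M).$$
In particular $n_M\ll t/H\leq 1+t^2/p$.

The $m$th class contributes at most $n_m^3$ to the sum in \eqref{Q}, and outside the first $M$ classes we have $r(\mu)\leq n_M$. Therefore
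$$\sum_{\mu\neq0,1}r(\mu)^2\leq\sum_{m\leq M}n_m^3+n_M\sum_\mu r(\mu)\ll t^2\log t+\frac{t^4}{p}.$$
Inserting this in \eqref{Q} proves the lemma. \qed

\section{Exponential Sum Bound: Proof of Lemma \ref{moment}}\label{secexp}

Parseval's identity gives $\sum_{\lambda\in R}|S(\lambda)|^2=p-t$, so $W\leq p^3$. If $t>\frac12p^{\frac34}$, this is at most $16t^4$ and we are done. Assume then that $t\leq\frac12p^{\frac34}$, and put
$$F(\xi)=\sum_{x,y\in A}e_p\bigl(\xi(x-1)(y-1)\bigr),\qquad\text{so that}\qquad\sum_{\xi\in\mathbb Z_p}|F(\xi)|^2=pQ.$$
Because $A$ is a group, the map $(x,y,z)\mapsto(zxy,zx,zy)$ permutes $A^3$. The identity $xy-x-y=(x-1)(y-1)-1$, used as in \cite[Lemma 6]{mrss}, now gives
$$S(\lambda)\overline{S(\lambda)}^{\,2}=\sum_{x,y,z\in A}e_p\bigl(\lambda z(xy-x-y)\bigr)=\sum_{z\in A}e_p(-\lambda z)F(\lambda z).$$
By the Cauchy--Schwarz inequality, $|S(\lambda)|^6\leq t\sum_{z\in A}|F(\lambda z)|^2$. As $\lambda$ runs over $R$ and $z$ over $A$, the product $\lambda z$ takes each nonzero value exactly once. Summing over $\lambda\in R$ and applying Lemma \ref{energy}, we obtain
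$$W\leq tpQ\ll pt^3\log t+t^5,$$
as required. \qed

\begin{thebibliography}{99}

\bibitem{ccs}
A. Cochrane, T. Cochrane and C. Spencer, \emph{Stepanov's method and uniform sumset estimates in arbitrary finite fields}, arXiv:2611.28533.

\bibitem{chps}
T. Cochrane, D. Hart, C. Pinner and C. Spencer, \emph{Waring's number for large subgroups of $\mathbb Z_p^*$}, Acta Arith. 163 (2014), 309--325.

\bibitem{g}
A. A. Glibichuk, \emph{Combinational properties of sets of residues modulo a prime and the Erd\H{o}s--Graham problem}, Mat. Zametki 79 (2006), 384--395.

\bibitem{h}
D. Hart, \emph{A note on sumsets of subgroups in $\mathbb Z_p^*$}, Acta Arith. 161 (2013), 387--395; arXiv:1303.2729.

\bibitem{hk}
D. R. Heath-Brown and S. V. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. 51 (2000), 221--235.

\bibitem{mss}
S. Macourt, I. D. Shkredov and I. E. Shparlinski, \emph{Multiplicative energy of shifted subgroups and bounds on exponential sums with trinomials in finite fields}, arXiv:1701.06192.

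\bibitem{m}
D. A. Mit'kin, \emph{Estimation of the total number of the rational points on a set of curves in a simple finite field}, Chebyshevskii Sb. 4 (2003), no. 4, 94--102.

\bibitem{mrss}
B. Murphy, M. Rudnev, I. D. Shkredov and Yu. N. Shteinikov, \emph{On the few products, many sums problem}, arXiv:1712.00410.

\bibitem{rn}
O. Roche-Newton, \emph{A short proof of a near-optimal cardinality estimate for the product of a sum set}, 31st International Symposium on Computational Geometry, 2015.

\bibitem{ss}
T. Schoen and I. D. Shkredov, \emph{On a question of Cochrane and Pinner concerning multiplicative subgroups}, arXiv:1008.0723.

\bibitem{s1}
I. D. Shkredov, \emph{Some new inequalities in additive combinatorics}, arXiv:1208.2344.

\bibitem{s2}
I. D. Shkredov, \emph{On exponential sums over multiplicative subgroups of medium size}, arXiv:1311.5726.

\bibitem{s3}
I. D. Shkredov, \emph{On tripling constant of multiplicative subgroups}, arXiv:1504.04522.

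\bibitem{sv}
I. D. Shkredov and I. V. Vyugin, \emph{On additive shifts of multiplicative subgroups}, arXiv:1102.1172.

\end{thebibliography}

\end{document}
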